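# Age structure makes the Lotka–Volterra predator–prey model dynamically universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lotka–Volterra model with one predator and one age-structured prey. In the coexistence regime, the known theorems and simulations for bounded solutions show convergence to an equilibrium or a periodic orbit. We prove that no such classification holds in general. Every diffeomorphism of every closed manifold is, up to an arbitrarily small $C^k$ error, the first-return map on an attractor of the model. Such an attractor can be created near any cycle of any age-independent Volterra model, by changing fertility and predation only at arbitrarily old ages. In particular, the model has hyperbolic strange attractors of arbitrarily large dimension. We also prove that aperiodic behaviour occurs on an $L^\infty$-open set of rates, and we disprove a global stability conjecture of Perasso and Richard.

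## 1. Introduction

Consider the system
$$
\begin{cases}
\partial_t x+\partial_a x=-\big(\mu(a)+\gamma(a)y(t)\big)x,\qquad x(t,0)=\int_0^\infty\beta(a)x(t,a)\,da,\\[2pt]
y'=y\left(\alpha\int_0^\infty\gamma(a)x(t,a)\,da-\delta\right).
\end{cases}\tag{1}
$$
Here $x(t,a)$ is the density of prey of age $a$, and $y(t)$ is the density of predators. The parameters are $\beta,\mu,\gamma\in L^\infty_+(0,\infty)$, $\alpha\in(0,1)$ and $\delta>0$. Models of this type go back to Gurtin and Levine [5].

System (1) generates a continuous semiflow $\Phi$ on $\mathcal Y=L^1_+(0,\infty)\times[0,\infty)$ [9]. Solutions are obtained by integration along characteristics. By Gronwall's inequality, on bounded time intervals they are Lipschitz functions of the initial state and of the parameters, uniformly on bounded sets.

If the rates are constants $\beta_0>\mu_0>0$ and $\gamma_0>0$, then $X=\int x\,da$ and $y$ solve Volterra's equations
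$$
X'=X(\lambda-\gamma_0y),\qquad y'=y(\alpha\gamma_0X-\delta),\qquad \lambda=\beta_0-\mu_0. \tag{2}
$$
All positive nonconstant solutions of (2) are periodic. The basic question about (1) is what replaces these cycles when the rates depend on age.

### Previous results

Perasso and Richard [9] found two thresholds,
$$
R_0=\int_0^\infty\beta(a) e^{-\int_0^a\mu}\,da,\qquad R_-=\int_0^{a_1}\beta(a) e^{-\int_0^a\mu}\,da,
$$
where $a_1$ is the youngest age at which predation occurs. They proved extinction for $R_0<1$ and the existence of unbounded solutions for $R_->1$. In the coexistence regime $R_-<1<R_0$, their simulations showed convergence to an equilibrium or a periodic orbit.

In [10] they proved this alternative for the step rates
$$
\mu=\mu_0,\qquad\beta=\beta_0\mathbf 1_{[\tau,\infty)},\qquad\gamma=\gamma_0\mathbf 1_{[\tau,\infty)}. \tag{3}
$$
Girel and Richard [4] recently proved convergence to equilibrium when the birth law is replaced by a constant influx. Their account of (1) lists four known behaviours: extinction, equilibrium, periodicity and unboundedness.

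Chaos has been proved for periodically forced versions of (2) [12], and observed numerically in related delay models [3]. I know of no previous proof of chaos for (1).

Arbitrary dynamics have been realized in other classes of equations. In Smale [16] and Kozlov–Vakulenko [8] the number of species is free. In Poláčik [13] and Rybakowski [15] the nonlinearity is free. In (1) there are two species, the nonlinearity is mass action, and all rates must be nonnegative.

### New results

**Theorem 1 (universality).** Fix constants $\beta_0>\mu_0>0$, $\gamma_0>0$, $\alpha\in(0,1)$ and $\delta>0$, and a nonconstant periodic orbit $\Gamma$ of (2). Let $F$ be a $C^\infty$ diffeomorphism of a closed connected manifold $N$. Let $k\ge1$ and $\eta>0$.

Then there are nonnegative functions $\beta_1,\gamma_1\in C_c^\infty((1/\eta,\infty))$ and a $C^k$ diffeomorphism $G$ of $N$, $\eta$-close to $F$ in $C^k$, such that (1) with
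$$\beta=\beta_0+\beta_1,\qquad\gamma=\gamma_0+\gamma_1,\qquad\mu=\mu_0$$
has a compact invariant set $\mathcal A\subset\mathcal Y$ with the following properties.

- **(a)** The flow on $\mathcal A$ is a suspension of $G$. That is, there is a topological embedding $\Psi:N\to\mathcal A$ whose image meets every orbit in $\mathcal A$, has continuous return time, and has first-return map $\Psi G\Psi^{-1}$.
- **(b)** $\mathcal A$ is Lyapunov stable and uniformly attracts a neighbourhood in $\mathcal Y$. For every $\zeta$ in this neighbourhood there is $\zeta'\in\mathcal A$ with $\|\Phi_t\zeta-\Phi_t\zeta'\|\to0$.
- **(c)** On $\mathcal A$, the pair $(X,y)$ is within $\eta$ of $\Gamma$, and $\int(\beta_1+\gamma_1)x\,da\le\eta X$.

All these models satisfy $R_-=0$ and $R_0>1$. Some restriction on the target dynamics is necessary: (1) has at most one coexistence equilibrium in this regime, so it cannot contain arbitrary flows. This is why the theorem is stated for return maps.

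**Corollary 2.** Up to topological conjugacy, every structurally stable smooth diffeomorphism of a closed connected manifold occurs as the return map on an attractor of (1). So does every hyperbolic attractor of a smooth diffeomorphism of such a manifold. In particular, (1) can have Smale–Williams solenoids, transitive chaotic attractors of arbitrarily large dimension, and arbitrarily many coexisting stable limit cycles.

This follows from Theorem 1, the structural stability of hyperbolic attractors [7], and the standard fact that an attractor inside an attractor is an attractor. For the last two examples, use hyperbolic automorphisms of tori and Morse–Smale diffeomorphisms of the circle.

The failure of convergence is robust in the full parameter class of [9].

**Theorem 3.** There is a nonempty open set of parameters $(\beta,\mu,\gamma,\alpha,\delta)\in(L^\infty_+)^3\times(0,1)\times(0,\infty)$, all with $R_-<1<R_0$, for which (1) has uncountably many bounded solutions that converge neither to an equilibrium nor to a periodic orbit. Along these solutions $X$ and $y$ stay away from zero. The open set contains rates that are step functions with finitely many steps.

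Section 7 gives a negative answer to the open problem posed in [10] for the rates (3).

These results describe what the model can do. The functions $\beta_1,\gamma_1$ that we construct are very large, although they act on very few individuals. We make no claim about empirically calibrated rates.

### Idea of the proof

We insert $L$ short intervals of intense predation at old ages, spaced one period of $\Gamma$ apart. The survivors come almost entirely from cohorts that meet these intervals when predators are scarcest. Their number depends exponentially on the depths of the successive predator minima.

After each interval the survivors reproduce. Depending on the phase of the cycle, these births raise or lower Volterra's first integral. Nonnegative rates therefore give feedback of either sign.

If $r_n$ is the rescaled value of the first integral during the $n$-th oscillation, the limiting dynamics is
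$$
r_{n+1}=r_n+\sum_{l=1}^Lc_l\exp\Big(\sum_{j=1}^lg_j\,r_{n-l+j}\Big),\qquad c_l\in\mathbb R,\quad g_j>0. \tag{4}
$$
Section 3 shows that the recurrences (4) are universal. Sections 4 and 5 pass from (4) to (1).

**Conventions.** Smooth means $C^\infty$. Convergence in $C^k$ on a set means uniform convergence there of all derivatives of order at most $k$. We fix a Riemannian metric on $N$.

## 2. A persistence lemma

We need a form of the persistence theorem for normally attracting manifolds [6] that applies to noninvertible maps in Banach spaces. We include the graph-transform proof.

Let $E$ be a Banach space and $p$ a smooth map from an open subset of $E$ to $N$. A *section* is a map $\iota:N\to E$ with $p\iota=\mathrm{id}$.

A smooth map $P$ from an open subset of $E$ to $E$ **carries** a $C^k$ diffeomorphism $G$ of $N$, *with class $k$ and rate $q$*, if two conditions hold.

- There is a $C^k$ section $\iota$ with $P\iota=\iota G$.
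- There is a constant $C$ such that, for every $z$ in some neighbourhood of $\iota N$, some $\xi\in N$ satisfies
$$
\|P^nz-\iota G^n\xi\|\le Cq^n\operatorname{dist}(z,\iota N)\qquad\text{for all }n\ge0. \tag{5}
$$

**Lemma 4.** Let $k\ge1$, $\Lambda>1$ and $0<q<q'<\Lambda^{-k-1}$. Suppose that $P$ carries $G$ with class $k+2$ and rate $q$, and that $\|DG^{-1}\|_\infty<\Lambda$. Let $P_m$ be smooth maps converging to $P$ in $C^{k+2}$ on a neighbourhood of $\iota N$.

Then for large $m$ the map $P_m$ carries a diffeomorphism $G_m$ with class $k$ and rate $q'$. The sections $\iota_m$ converge to $\iota$ in $C^k$, and $G_m\to G$ in $C^k$.

*Proof.* Near $\iota N$, put $Q=P^n$, $Q_m=P_m^n$, $H=Q-\iota pQ$ and $H_m=Q_m-\iota pQ_m$. By (5), on $\iota N$ we have $H=0$ and $\|DH\|\le C_0q^n$, with $C_0$ independent of $n$. Fix $n$ with $2C_0q^n<b:=(q')^n$.

*The graph transform.* Let $\mathcal S$ be the set of $C^{k+1}$ sections $\iota+\sigma$ with $\|D^i\sigma\|_\infty\le\varrho_i$ for $0\le i\le k+1$. If the $\varrho_i$ are small and $m$ is large, then $G_\sigma=pQ_m(\iota+\sigma)$ is $C^{k+1}$-close to $G^n$. It is therefore a diffeomorphism, its inverse is bounded in $C^{k+1}$, and $\|DG_\sigma^{-1}\|\le\Lambda^n$. The image of the section $\iota+\sigma$ under $Q_m$ is the section $\iota+\sigma^\sharp$, where
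$$\sigma^\sharp=H_m\circ(\iota+\sigma)\circ G_\sigma^{-1}.$$

Write $H\circ(\iota+\sigma)=\big(\int_0^1DH(\iota+s\sigma)\,ds\big)\sigma$. The operator-valued factor is bounded in $C^{k+1}$ and has supremum norm at most $b$. The product and chain rules give
$$
\|D^i\sigma^\sharp\|_\infty\le b\Lambda^{ni}\varrho_i+C\sum_{l<i}\varrho_l+o(1)\qquad(m\to\infty),
$$
with $C$ independent of the small radii $\varrho_l$. We have $b\Lambda^{n(k+1)}<1$. Choosing $\varrho_0\ll\dots\ll\varrho_{k+1}\ll1$, and then $m$ large, therefore makes $\mathcal S$ invariant.

*Contraction.* The map $z\mapsto H_mz-\sigma^\sharp(pQ_mz)$ vanishes on $(\iota+\sigma)N$. For small $\varrho_1$ and large $m$, its derivative has norm at most $b$ on a fixed neighbourhood of $\iota N$. On a smaller fixed neighbourhood it follows that
$$
\|Q_mz-(\iota+\sigma^\sharp)(pQ_mz)\|\le b\,\|z-(\iota+\sigma)(pz)\|. \tag{6}
$$
Taking $z$ on a second section shows that the transform contracts the $C^0$ distance. The iterates of $\iota$ thus converge uniformly. They are bounded in $C^{k+1}$, so by interpolation they converge in $C^k$ to a section $\iota_m$. Since the radii can be taken arbitrarily small, $\iota_m\to\iota$ in $C^k$.

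The map $Q_m$ sends $\iota_mN$ onto itself, and (6) holds with $\iota_m$ on both sides. Hence, under $Q_m$, the set $\iota_mN$ attracts a fixed neighbourhood of $\iota N$ at rate $b$. For large $m$ the set $P_m\iota_mN$ lies in this neighbourhood, and $Q_m$ maps it onto itself. It is therefore contained in $\iota_mN$. Thus $P_m\iota_m=\iota_mG_m$, where $G_m=pP_m\iota_m\to G$ in $C^k$.

*Asymptotic phase.* Let $\Delta=\operatorname{dist}(z,\iota_mN)$ and $\xi_i=pP_m^iz$. Then
$$\|P_m^iz-\iota_m\xi_i\|+\operatorname{dist}(\xi_{i+1},G_m\xi_i)\le C(q')^i\Delta.$$
Since $\Lambda q'<1$, the points $G_m^{-i}\xi_i$ converge to a point $\xi$ with $\operatorname{dist}(\xi_i,G_m^i\xi)\le C(q')^i\Delta$. This gives (5). ∎

## 3. The recurrences (4) are universal

Fix $\nu>0$; its value is chosen in Section 4. Let $\Sigma$ be the Banach space of real sequences $r=(r_i)_{i\le0}$ with norm $\sup_i e^{\nu i}|r_i|$. For a real function $\psi$ on an open subset of $\Sigma$, put
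$$S_\psi r=(\dots,r_{-1},r_0,\,r_0+\psi(r)).$$
A **survival sum** is a function of the form
$$
\psi(r)=\sum_{l=1}^Lc_l\exp\Big(\sum_{j=1}^lg_jr_{j-l}\Big),\qquad c_l\in\mathbb R,\quad g_j>0.
$$
For such $\psi$, the map $S_\psi$ is the recurrence (4).

All exponents in a survival sum come from the same sequence $(g_j)$, because an older cohort has passed through every earlier age. We separate them by using very different scales.

**Lemma 5.** Let $K\ge0$. Every polynomial in finitely many coordinates is a limit of survival sums, in $C^K$ on bounded subsets of $\Sigma$.

*Proof.* Let the polynomial have degree at most $\bar m$ in $\bar r=(r_{1-n},\dots,r_0)$. We use a classical fact about ridge functions (see [11]): the powers $(\mathbf v\cdot\bar r)^m$ with $\mathbf v\in(0,\infty)^n$ span the homogeneous polynomials of degree $m$. Indeed, their span is closed, and differentiating $m$ times in $\mathbf v$ produces every monomial of degree $m$.

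It therefore suffices to approximate the powers $(\mathbf v\cdot\bar r)^m$, for $\mathbf v$ in a finite set and $0\le m\le\bar m$, using a single sequence $(g_j)$. List the pairs as $(\mathbf v_i,m_i)$, $1\le i\le i_*$, so that for each $\mathbf v$ the degrees appear in increasing order. For small $s>0$ set
$$
s_{i_*}=s,\qquad s_{i-1}=s_i^{\bar m+1},\qquad (g_1,\dots,g_{ni_*})=(s_1\mathbf v_1,\dots,s_{i_*}\mathbf v_{i_*}).
$$

Let $E_i$ be the exponential with index $l=ni$. Its exponent is $s_i\mathbf v_i\cdot\bar r$ plus a linear form, in a fixed finite set of coordinates, with coefficients $O(s_i^{\bar m+1})$. Hence, in $C^K$ on bounded sets,
$$
E_i=\sum_{m=0}^{m_i}\frac{s_i^m}{m!}(\mathbf v_i\cdot\bar r)^m+O(s_i^{m_i+1}).
$$

We claim that $(\mathbf v_i\cdot\bar r)^{m_i}$ is within $O(s_i)$ of the span of $E_1,\dots,E_i$. By induction, the lower powers of $\mathbf v_i\cdot\bar r$ are within $O(s_{i-1})=O(s_i^{m_i+1})$ of that span. Subtracting them in the last display and dividing by $s_i^{m_i}/m_i!$ proves the claim. Now let $s\to0$. ∎

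Given $F$ and $k$ as in Theorem 1, fix
$$
\Lambda>\max(1,\|DF^{-1}\|_\infty),\qquad 0<q_0<q_1<q_2<\Lambda^{-k-4}.
$$
Choose $d$ so large that $e^{-\nu d}\le q_0$ and that $N$ embeds in the box $\prod_{i=1}^d(2i,2i+1)$. Identify $N$ with its image. Let $\mathrm{pr}:V\to N$ be the projection of a tubular neighbourhood $V$ contained in the box, and put
$$p(r)=\mathrm{pr}(r_{1-d},\dots,r_0).$$

**Proposition 6.** There is a survival sum $\psi$ such that $S_\psi^d$ carries a diffeomorphism $G_1$ with class $k+2$ and rate $q_1$. Moreover, $G_1$ can be taken arbitrarily close to $F$ in $C^{k+2}$.

*Proof.* We write the coordinates of an orbit of $F$ one after another, as in the time multiplexing used for computing with delay systems [1]. Define the concatenation
$$\iota_0(\xi)=(\dots,F^{-2}\xi,F^{-1}\xi,\xi)\in\Sigma.$$
The chain rule gives $\|F^{-n}\|_{C^{k+4}}\le C\Lambda^{(k+4)n}$. Since $e^{-\nu d}\Lambda^{k+4}<1$, the map $\iota_0$ is a $C^{k+4}$ section.

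For $0\le i<d$, let $O_i$ be the set of $r$ such that $(r_{1-d-i},\dots,r_{-i})\in V$ and, if $i\ge1$, also $r_0\in(2i,2i+1)$. These open sets are disjoint, because $r_0\in(2d,2d+1)$ on $O_0$. On $O_i$ define
$$
\psi_0(r)=F_{i+1}\big(\mathrm{pr}(r_{1-d-i},\dots,r_{-i})\big)-r_0,
$$
where $F_{i+1}$ is the $(i+1)$-st coordinate of $F$.

On $O_0$, the map $S_{\psi_0}^d$ appends the block $F(p(r))$. With $\xi=p(r)$ we therefore have
$$\|S_{\psi_0}^{dn}r-\iota_0F^n\xi\|=e^{-\nu dn}\|r-\iota_0\xi\|.$$
So $S_{\psi_0}^d$ carries $F$ with class $k+4$ and rate $q_0$.

The function $\psi_0$ is smooth and depends on at most $2d$ coordinates. By the Weierstrass theorem and Lemma 5, it is a $C^{k+4}$ limit of survival sums on a neighbourhood of the compact set $\bigcup_{0\le i<d}S_{\psi_0}^i\iota_0N$. Apply Lemma 4 with $k+2$ in place of $k$. ∎

Fix such a $\psi$, with data $L,c_l,g_j$ and section $\iota_1$. We take $G_1$ so close to $F$ that it is $\eta/2$-close in $C^k$ and $\|DG_1^{-1}\|_\infty<\Lambda$. By invariance, each of the consecutive blocks of length $d$ in $\iota_1(\xi)$ lies in $V$.

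## 4. Realizing a survival sum in the population model

Rescale time and age so that $\Gamma$ has period $1$. This preserves the form of (1). In these units set
$$K=k+2,\qquad\nu=\frac{\beta_0}{6(K+1)}.$$
This is the value of $\nu$ used in Section 3.

### 4.1 A closed system with finite memory

Let $\beta=\beta_0+\beta_1$, $\gamma=\gamma_0+\gamma_1$ and $\mu=\mu_0$, with $\beta_1,\gamma_1\in C_c^\infty((0,\infty))$. For a solution with $X>0$, put
$$f=\frac1X\int\beta_1x\,da,\qquad h=\frac1X\int\gamma_1x\,da.$$
Then $x(t,0)=(\beta_0+f)X$, and
$$
X'=X(\lambda-\gamma_0y+f-yh),\qquad y'=y(\alpha\gamma_0X-\delta+\alpha Xh). \tag{7}
$$
Follow the cohort born at time $s$, and use (7) to express $X(s)/X(t)$. This gives $x(t,t-s)=X(t)\kappa(t,s)$, where
$$
\kappa(t,s)=(\beta_0+f(s))\exp\Big(-\beta_0(t-s)-\int_s^t(f-yh)-\int_s^t\gamma_1(t'-s)y(t')\,dt'\Big).
$$
Once $t$ exceeds all ages in the supports of $\beta_1$ and $\gamma_1$, we obtain
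$$
f(t)=\int\beta_1(t-s)\kappa(t,s)\,ds,\qquad h(t)=\int\gamma_1(t-s)\kappa(t,s)\,ds. \tag{8}
$$
Equations (7)–(8) form a closed system for $(X,y,f,h)$ with finite memory. By Gronwall's inequality, its solutions are determined by their histories.

### 4.2 Coordinates near the cycle

System (2) has the first integral
$$\mathcal H=\alpha\gamma_0X-\delta\ln X+\gamma_0y-\lambda\ln y.$$
Near $\Gamma$ choose smooth coordinates $(\theta,I)$, with $\theta\in\mathbb R/\mathbb Z$ and $I$ a nonzero multiple of $\mathcal H-\mathcal H|_\Gamma$, in which (2) reads $I'=0$, $\theta'=\omega(I)$. Then $\omega(0)=1$, and (7) becomes
$$
I'=\varphi_1f+\varphi_2h,\qquad\theta'=\omega(I)+\varphi_3f+\varphi_4h,
$$
with smooth coefficients $\varphi_i(\theta,I)$. Along solutions we lift $\theta$ to $\mathbb R$.

Write $y=\hat y(\theta,I)$ and $y_0(\theta)=\hat y(\theta,0)$. Since $X\partial_X\mathcal H=\alpha\gamma_0X-\delta$, the function $\varphi_1(\cdot,0)$ is a nonzero multiple of $y_0'/y_0$. In particular it takes both signs.

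By (2), $y_0$ has a unique minimum point $\theta_0$ modulo $1$, and this minimum is nondegenerate. Choose a small $w\in(0,1)$, and place the origin of $\theta$ so that $\theta_0=-w/2$. If $w$ is small enough, $\varphi_1(\cdot,0)$ takes both signs on $(0,1-w)$.

Let $\chi\ge0$ be a smooth function with integral $1$, supported very near $\theta_0$, and put
$$Y(s)=\int\chi(a)\,y_0(s+a)\,da.$$
This function is $C^2$-close to $y_0(\cdot+\theta_0)$. After a small translation of $\chi$, we may assume that $\operatorname{supp}\chi\subset(-w,0)$ and that *$Y$ attains its minimum exactly at the integers*.

Since $y_0'(\theta_0)=0$ and $(\theta,I)$ are coordinates, $\partial_I\hat y(\theta_0,0)\ne0$. The integral in (9) below is close to this number when the support of $\chi$ is small. Multiplying $I$ by a nonzero constant, we arrange that
$$
\int\chi(a)\big[\partial_I\hat y(a,0)+\omega'(0)\,a\,y_0'(a)\big]\,da=-1. \tag{9}
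$$

Finally, choose nonnegative $b_l\in C_c^\infty((0,1-w))$ with
$$\int b_l(\theta)\,\varphi_1(\theta,0)\,d\theta=c_l\qquad(1\le l\le L).$$
This is possible whatever the sign of $c_l$.

### 4.3 The rates

Everything chosen so far is now fixed. Let $M$ be large, and set
$$
\varepsilon=\frac1M,\qquad A=\Big\lceil\frac{3\ln M}{\beta_0}\Big\rceil,\qquad \bar g_l=g_1+\dots+g_l,\qquad Z_l=\int_0^1e^{-M\bar g_lY(s)}\,ds.
$$
Define
$$
\gamma_1(a)=M\sum_{j=1}^Lg_j\,\chi(a-A-j),\qquad
\beta_1(a)=\frac{e^{\beta_0a}}{\beta_0M}\sum_{l=1}^L\frac{b_l(a-A-l)}{Z_l}. \tag{10}
$$
Both functions are smooth, nonnegative, and supported in $(A,A+L+1)$. The $l$-th bump of $\beta_1$ lies after the $l$-th bump of $\gamma_1$ and before the next one.

### 4.4 The equations in the angle variable

We regard $z=(r,u,v)=M\cdot(I,f,h)$ as a function of $\theta$. Time is recovered from $t(0)=0$ and
$$
\frac{dt}{d\theta}=\frac1{\omega(\varepsilon r)+\varepsilon\varphi_3u+\varepsilon\varphi_4v}=1+\varepsilon W_\varepsilon(\theta,z(\theta)),
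$$
where the $\varphi_i$ are evaluated at $(\theta,\varepsilon r)$. The function $W_\varepsilon$ is smooth up to $\varepsilon=0$, and
$$W_0=-\omega'(0)r-\varphi_3(\theta,0)u-\varphi_4(\theta,0)v.$$

Let $E$ be the Banach space of functions $z:(-\infty,0]\to\mathbb R^3$ that are uniformly continuous on each *segment* $(n-1,n]$, $n\in\mathbb Z$, with norm $\sup e^{\nu\theta}|z(\theta)|$. Define $E^+$ in the same way on $(-\infty,1]$.

Put $B=Ae^{\nu A}$. Our choices of $\nu$ and $A$ give
$$
\varepsilon B^{K+1}\to0\quad(M\to\infty),\qquad M^2e^{-\beta_0A}\le\varepsilon. \tag{11}
$$
For $z$ in a bounded subset of $E^+$, both $\varepsilon z(\theta)$ and $t(\theta)-\theta$ are $O(\varepsilon B)$ on $[-A-L-2,1]$.

For $\theta\in(0,1]$, let $U_\varepsilon(z)(\theta)$ and $V_\varepsilon(z)(\theta)$ be $M$ times the two right-hand sides in (8), evaluated at time $t(\theta)$. They involve only the restriction of $z$ to $[-A-L-2,1]$. On $(0,1]$, the system (7)–(8) becomes
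$$
u=U_\varepsilon(z),\quad v=V_\varepsilon(z),\quad
r(\theta)=r(0)+\int_0^\theta\big(\varphi_1U_\varepsilon(z)+\varphi_2V_\varepsilon(z)\big)(1+\varepsilon W_\varepsilon)\,d\sigma. \tag{12}
$$

For large $M$, the maps $U_\varepsilon$ and $V_\varepsilon$ are smooth from any given ball of $E^+$ to $C([0,1])$. To see this, write every time integral in (8) as an integral over angles. The unknown time change then enters only through the arguments of known smooth functions. No unknown function is evaluated at an unknown argument.

The next lemma is the main estimate.

**Lemma 7.** There is a bounded linear functional $\mathcal R$ on $C([-w,0];\mathbb R^3)$, satisfying $\mathcal R(r,0,0)=r$ for constants $r$, with the following property. As $M\to\infty$, in $C^K$ on bounded subsets of $E^+$, we have $V_\varepsilon\to0$ and $U_\varepsilon\to U_0$, where
$$
U_0(z)(\theta)=\sum_{l=1}^Lb_l(\theta)\exp\Big(\sum_{j=1}^lg_j\,\mathcal R\big(z(j-l+\cdot)\big)\Big).
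$$

*Proof.* All estimates are uniform for $z$ in a bounded set and $\theta\in(0,1]$. Extend $z$ by zero beyond $1$; this does not affect $U_\varepsilon$ or $V_\varepsilon$.

*Step 1: one interval of predation.* For $s$ in a fixed bounded interval, put
$$
Y_\varepsilon(s;z)=\int\chi(t'-s)y(t')\,dt'=\int\chi(t(\sigma)-s)\,\hat y(\sigma,\varepsilon r(\sigma))\,(1+\varepsilon W_\varepsilon)\,d\sigma.
$$
This involves $z$ only on an interval independent of $M$. It is smooth in $(\varepsilon,s,z)$, with bounded derivatives, and equals $Y(s)$ at $\varepsilon=0$. Hence
$$Y_\varepsilon(s;z)=Y(s)-\varepsilon R_\varepsilon(s;z),$$
where $R_\varepsilon$ is also smooth in $(\varepsilon,s,z)$ with bounded derivatives.

Differentiate at $\varepsilon=0$ and integrate by parts. For an integer $n\le0$ we find
$$
R_0(n;z)=-\int\chi(\sigma-n)\Big[\partial_I\hat y(\sigma,0)\,r(\sigma)-y_0'(\sigma)\int_0^\sigma W_0\Big]d\sigma.
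$$
Now $\int\chi(\sigma-n)y_0'(\sigma)\,d\sigma=Y'(n)=0$, so we may replace $\int_0^\sigma W_0$ by $\int_n^\sigma W_0$. By periodicity,
$$R_0(n;z)=\mathcal R(z(n+\cdot))$$
for one bounded linear functional $\mathcal R$ on $C([-w,0];\mathbb R^3)$. By (9), $\mathcal R(r,0,0)=r$ for constant $r$.

*Step 2: an exact formula.* Label a cohort by the time $s$ at which it reaches age $A$. Substituting (10) into (8) gives
$$
U_\varepsilon(z)(\theta)=\sum_{l=1}^L\int\rho_l(s)\,b_l(t(\theta)-s-l)\exp\Big(\sum_{j=1}^lg_jR_\varepsilon(s+j;z)\Big)\,\Xi\,ds, \tag{13}
$$
where
$$
\rho_l(s)=\frac{e^{-M\bar g_lY(s)}}{Z_l},\qquad
\Xi=\Big(1+\frac{f(s-A)}{\beta_0}\Big)\exp\Big(-\int_{s-A}^{t(\theta)}(f-yh)\Big).
$$
Only $s$ in a fixed bounded interval contributes.

*Step 3: the main term.* Replace $\Xi$ by $1$ in (13). The function $\rho_l$ is nonnegative and periodic, has integral $1$ over each period, and concentrates at the integers as $M\to\infty$. The other factors, with their $z$-derivatives, converge uniformly and are uniformly Lipschitz in $s$.

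The expression therefore converges in $C^K$ to
$$\sum_l\sum_{n\in\mathbb Z}b_l(\theta-n-l)\exp\Big(\sum_{j\le l}g_jR_0(n+j;z)\Big).$$
Only $n=-l$ contributes, so this limit is $U_0(z)(\theta)$.

*Step 4: the remainder.* In the term containing $\Xi-1$, integrate over the angle of birth $\sigma$, so that $s=s(\sigma;z)=t(\sigma)+A$. The three quantities
$$s(\sigma;z)-\sigma-A,\qquad\partial_\sigma s-1,\qquad\Xi-1$$
vanish when $z=0$. Each is a smooth function of $\varepsilon z(\sigma)$ and of integrals, over intervals of length $O(A)$, of smooth functions of the angle and $\varepsilon z$ that vanish at $\varepsilon z=0$. On these intervals the supremum norm is at most $Ce^{\nu A}$ times the norm of $E^+$. Thus all three quantities, and their $z$-derivatives up to order $K$, are $O(\varepsilon B)$.

It follows that the $z$-derivatives of $M\bar g_lY(s(\sigma;z))$ of orders $1,\dots,K$ are $O(B)$. The $i$-th $z$-derivative of $\rho_l(s(\sigma;z))$ is then bounded by $CB^i\rho_l(s(\sigma;z))$. Also $\int\rho_l(s(\sigma;z))\,d\sigma=O(1)$ over the relevant range, since $\partial_\sigma s\ge1/2$. The remaining factors have bounded derivatives.

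The remainder is therefore $O(\varepsilon B^{K+1})$ in $C^K$. It tends to zero by (11).

*Step 5: the predation term.* In the same notation,
$$
V_\varepsilon(z)(\theta)=\beta_0M^2e^{-\beta_0A}\sum_jg_j\int\chi(t(\theta)-s-j)\,e^{-\beta_0(t(\theta)-s)}\,\Xi\,e^{-M\Upsilon}\,ds,
$$
where
$$\Upsilon=\sum_ig_i\int_{s-A}^{t(\theta)}\chi(t'-s-i)y(t')\,dt'\ge0.$$
In angle variables, the $z$-derivatives of $M\Upsilon$ of orders $1,\dots,K$ are $O(B)$, as in Step 4. By (11), $V_\varepsilon=O(\varepsilon B^K)$ in $C^K$. ∎

### 4.5 The period map

By Lemma 7, the right-hand side of (12) converges in $C^K$, on bounded sets, to a map that depends only on the history $z|_{(-\infty,0]}$.

Fix a large ball of histories in $E$. For large $M$, (12) is then a uniform contraction on a sufficiently large ball of new segments $z|_{(0,1]}$. Its fixed point depends smoothly on the history and converges in $C^K$ as $M\to\infty$. Append this segment to the history and shift by one unit. This defines a smooth map $P_\varepsilon$, and
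$$P_\varepsilon\to P_0\quad\text{in }C^K\text{ on bounded subsets of }E.$$
The limit map $P_0$ appends the segment
$$u=U_0(z),\qquad v=0,\qquad r(\theta)=r(0)+\int_0^\theta\varphi_1(\sigma,0)u(\sigma)\,d\sigma.$$

Define $\pi:E\to\Sigma$ by $\pi z=(r(n))_{n\le0}$. Sections in $E$ are taken with respect to $p\circ\pi$.

**Lemma 8.** The map $P_0^d$ carries $G_1$ with class $k+2$ and rate $q_1$.

*Proof.* Call the segment on $(n-1,n]$ *flat* if $u=v=0$ and $r$ is constant on $[n-w,n]$. Every segment appended by $P_0$ is flat, since $\operatorname{supp}b_l\subset(0,1-w)$.

Suppose that the last $L$ segments of $z$ are flat. Then $\mathcal R(z(j-l+\cdot))=r(j-l)$ for $1\le j\le l\le L$. The new segment is therefore a smooth function $J(\pi z)$ of the last $L$ coordinates of $\pi z$. The choice of the $b_l$ gives
$$
\pi P_0z=S_\psi\pi z. \tag{14}
$$

For $(r_n)=\iota_1(\xi)$, let $\iota_2(\xi)$ be the history whose segment on $(n-1,n]$ is $J(\dots,r_{n-2},r_{n-1})$. Then $\pi\iota_2=\iota_1$ and $P_0^d\iota_2=\iota_2G_1$. Counting backwards, the $i$-th block of $d$ segments of $\iota_2(\xi)$ is a fixed $C^{k+2}$ function of $G_1^{-i}\xi$. Since $e^{-\nu d}\Lambda^{k+2}<1$, the section $\iota_2$ is $C^{k+2}$.

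It remains to prove (5). Let $z$ be at a small distance $\Delta$ from $\iota_2N$. Fix $m$ with $md\ge L$ and put $z'=P_0^{md}z$. This point is within $C\Delta$ of $\iota_2N$, and (14) holds along its forward orbit. By Proposition 6 there is $\xi'$ with
$$\|S_\psi^{dn}\pi z'-\iota_1G_1^n\xi'\|\le Cq_1^n\Delta\qquad(n\ge0).$$
The case $n=0$ gives $\operatorname{dist}(\xi',p\pi z')\le C\Delta$, and hence $\|z'-\iota_2\xi'\|\le C\Delta$.

Since $J$ is locally Lipschitz, the segments appended to $z'$ and to $\iota_2\xi'$ during the $n$-th block differ by $O(q_1^n\Delta)$. During each block, the weight of all earlier differences is multiplied by $e^{-\nu d}\le q_1$. Therefore
$$\|P_0^{dn}z'-\iota_2G_1^n\xi'\|\le Cq_1^n\Delta.$$
This proves (5) for $z$, with $\xi=G_1^{-m}\xi'$. ∎

## 5. Proof of Theorem 1

By Lemmas 8 and 4, for large $M$ the map $P_\varepsilon^d$ carries a diffeomorphism $G$ with class $k$ and rate $q_2$. Its section $\iota$ is close to $\iota_2$, and $G$ is $\eta$-close to $F$ in $C^k$. We now transfer this conclusion to the semiflow on $\mathcal Y$.

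**Entire solutions.** Each $\xi\in N$ determines a two-sided orbit of $P_\varepsilon$ through $\iota(\xi)$, and hence a function $z^\xi:\mathbb R\to\mathbb R^3$. Every segment of $z^\xi$ is the last segment of a point of $\bigcup_{0\le i<d}P_\varepsilon^i\iota N$. Thus $z^\xi$ is bounded uniformly in $\xi$ and $M$. By closeness to $\iota_2$, for large $M$,
$$
r^\xi(nd+i)\in(2i,2i+1)\qquad(n\in\mathbb Z,\ 1\le i\le d). \tag{15}
$$

Returning to the time variable, we obtain a bounded solution $(X,y,f,h)$ of (7)–(8) on $\mathbb R$. It is continuous by (12) and (8).

Define $x^\xi(t,a)=X(t)\kappa(t,t-a)$. This function is positive. By (7), it solves the transport equation in (1) with boundary value $(\beta_0+f)X$, so it is $O(e^{-\mu_0a})$. By (8),
$$\int\beta_1x^\xi\,da=fX,\qquad\int\gamma_1x^\xi\,da=hX.$$
Hence $\tilde X=\int x^\xi\,da$ satisfies
$$(\tilde X-X)'=-(\mu_0+\gamma_0y)(\tilde X-X).$$
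The difference $\tilde X-X$ is bounded on $\mathbb R$, so it vanishes. The birth law and the predator equation in (1) follow. Thus $(x^\xi,y)$ is an entire solution of (1).

Let $\Psi(\xi)\in\mathcal Y$ be its state at $\theta=0$, and let $T(\xi)$ be the time at which $\theta=d$. Both depend continuously on $\xi$, the first by dominated convergence. By construction, $\Phi_{T(\xi)}\Psi(\xi)=\Psi(G\xi)$. So
$$\mathcal A=\{\Phi_t\Psi(\xi):\ \xi\in N,\ 0\le t\le T(\xi)\}$$
is compact and invariant.

**Proof of (c).** On $\mathcal A$ we have $(I,f,h)=O(1/M)$. Also $A\to\infty$ as $M\to\infty$. Property (c) and the condition on the supports therefore hold for large $M$. We fix such an $M$.

**Proof of (a).** It suffices to show that the state $\Phi_t\Psi(\xi)$, with $0\le t<T(\xi)$, determines $(t,\xi)$. The state determines its future, and hence the future times at which $\theta\in\mathbb Z$, together with the values of $r$ at those times. By (15), these values show which of the times have $\theta\in d\mathbb Z$. The first such time is $T(\xi)-t$. Applying $\mathrm{pr}$ to the next $d$ values of $r$ gives $G^2\xi$. So $\xi$ and $t$ are determined.

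**Proof of (b).** Fix an integer $m$ with $md>d+A+L+3$. Let $\zeta\in\mathcal Y$ be close to a point $\Phi_{t_0}\Psi(\xi)$, where $0\le t_0\le T(\xi)$. On any fixed time interval, the quantities $(X,y,f,h)$ of the two solutions are uniformly close. These quantities are equicontinuous along solutions in the compact set $\mathcal A$, so they are also close as functions of the angle.

At angle $md$, the last $A+L+2$ segments of the solution through $\zeta$ are thus close to those of $\iota(G^m\xi)$. Complete them to an element of $E$ by using the older segments of $\iota(G^m\xi)$, which do not enter (12). If $\operatorname{dist}(\zeta,\mathcal A)$ is small enough, this element lies in the neighbourhood where (5) holds.

By uniqueness for (7)–(8), the solution is from then on described by the iterates of $P_\varepsilon$. Consequently, for some $\xi'\in N$,
$$|z(md+\theta)-z^{\xi'}(\theta)|\le Cq_2^{\theta/d}\qquad(\theta\ge0).$$
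The difference between the two functions $dt/d\theta$ obeys a bound of the same form, so it is integrable. After a bounded time shift of the entire solution labelled $\xi'$, the differences in $X,y,f,h$ therefore tend to zero as $t\to\infty$, uniformly in $\zeta$. So does the difference between the birth rates $(\beta_0+f)X$.

Now integrate along characteristics. On each bounded age interval, the difference between the two prey densities tends to zero uniformly. The prey present initially contribute $O(e^{-\mu_0t})$ in $L^1$. The prey born later have density $O(e^{-\mu_0a})$. Hence the difference tends to zero in $L^1$, uniformly in $\zeta$.

This proves uniform attraction with asymptotic phase. Lyapunov stability follows from uniform attraction and continuous dependence on bounded time intervals. ∎

## 6. Proof of Theorem 3

Take a diffeomorphism $F$ of $S^3$ with a Smale–Williams solenoid. Thus there is a solid torus $\mathbb T\subset S^3$, with angular coordinate $\phi\in\mathbb R/\mathbb Z$, such that $F(\mathbb T)\subset\operatorname{int}\mathbb T$ and $\phi\circ F=2\phi$ on $\mathbb T$.

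Apply the construction above with $G$ so close to $F$ that $G(\mathbb T)\subset\operatorname{int}\mathbb T$ and $\phi\circ G$ is within $1/20$ of $2\phi$ on $\mathbb T$. Using Tietze's theorem and $\mathrm{pr}$, extend $\Psi^{-1}$ to a continuous map $\Pi$ from a neighbourhood of $\Psi(N)$ in $\mathcal Y$ to $N$.

Let $\tilde\Phi$ be the semiflow for nearby parameters. These still satisfy $R_-=0$ and $R_0>1$. They include step functions with finitely many steps, because the constructed rates are continuous and eventually constant.

**Orbits stay near $\mathcal A$.** Let $\varrho>0$. By Theorem 1(b) there are $\varrho'>0$ and $t_1>0$ such that $\Phi_t$ maps the $\varrho'$-neighbourhood of $\mathcal A$ into the $\varrho/2$-neighbourhood for all $t\ge0$, and into the $\varrho'/2$-neighbourhood for $t=t_1$.

For sufficiently close parameters, $\tilde\Phi_t$ maps the $\varrho'$-neighbourhood into the $\varrho$-neighbourhood for $t\le t_1$, and into itself for $t=t_1$. By iteration, $\tilde\Phi$-orbits starting in $\mathcal A$ stay within $\varrho$ of $\mathcal A$. For small $\varrho$ they are bounded, keep $X$ and $y$ away from zero, and satisfy $\theta'\ge1/2$. In particular they do not converge to an equilibrium.

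**Returns follow $G$ approximately.** For $\xi\in\mathbb T$, let $\zeta_n(\xi)$ be the point on the $\tilde\Phi$-orbit of $\Psi(\xi)$ at which $\theta=nd$. It depends continuously on $\xi$.

The set $\mathcal A\cap\{\theta\in\mathbb Z\}$ consists of $d$ disjoint compact pieces, one of which is $\Psi(N)$. Each $\zeta_n$ is close to one of these pieces, uniformly in $n$ as $\varrho\to0$. If $\zeta_n$ is close to $\Psi(\xi')$, continuous dependence shows that $\zeta_{n+1}$ is close to $\Psi(G\xi')$.

By induction, all $\zeta_n$ are uniformly close to $\Psi(N)$, and $\Pi\zeta_{n+1}$ is uniformly close to $G\Pi\zeta_n$. If $\varrho$ and the perturbation are small enough, then $\Pi\zeta_n\in\mathbb T$ for all $n$. The angles $\phi_n=\phi(\Pi\zeta_n)$ then satisfy
$$\phi_{n+1}=2\phi_n+e_n\pmod 1,\qquad|e_n|<1/10,$$
with $e_n$ continuous in $\xi$.

**Aperiodic orbits.** Put $\bar\phi=\phi_0+\sum_{n\ge0}2^{-n-1}e_n$. This continuous map $\mathbb T\to\mathbb R/\mathbb Z$ is homotopic to $\phi$, so it is surjective. It satisfies
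$$2^n\bar\phi=\phi_n+\sum_{i\ge0}2^{-i-1}e_{n+i}\pmod1.$$

Suppose that the orbit of $\Psi(\xi)$ converges to a periodic orbit. That orbit crosses $\{\theta\in\mathbb Z\}$ transversally at finitely many points. Hence $\phi_{n+m}-\phi_n\to0$ for some $m\ge1$. The last identity then gives
$$2^n(2^m-1)\bar\phi(\xi)\to0\pmod 1,$$
which forces $\bar\phi(\xi)$ to be rational. Every irrational value of $\bar\phi$ therefore gives a solution of the required kind. ∎

## 7. The conjecture of Perasso and Richard for step rates

For the rates (3) with $R_0>1$, the adult prey population $X$ and the predator satisfy
$$
X'=\beta_0e^{-\mu_0\tau}X(t-\tau)-\mu_0X-\gamma_0Xy,\qquad y'=\alpha\gamma_0Xy-\delta y,
$$
with phase space $C([-\tau,0])\times\mathbb R$. Let $E^*=(X^*,y^*)$ be the positive equilibrium, and put
$$\Theta=\frac{\tau\sqrt{\delta\gamma_0y^*}}{2\pi}.$$

Using a Lyapunov functional, Perasso and Richard [10] proved that $E^*$ is stable and that every positive solution converges to $E^*$ or to a $\tau$-periodic orbit. Such orbits are orbits of a classical Volterra system. By Rothe [14], the periods of that system increase strictly with amplitude, from $\tau/\Theta$ to infinity. For $\Theta>1$ there is therefore exactly one orbit $\Gamma_\tau$ of minimal period $\tau$. It is the only nonconstant $\tau$-periodic orbit when $\Theta\le2$.

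They asked whether all positive solutions outside $\Gamma_\tau$ converge to $E^*$, and their simulations led them to expect this. It is false.

**Proposition 9.** For every $\Theta>1$, some positive solutions outside $\Gamma_\tau$ converge to $\Gamma_\tau$. If all parameters except $\delta$ are fixed and $\Theta>1$ is close enough to $1$, then $\Gamma_\tau$ attracts a nonempty open set of initial data.

*Proof.* Each point of $\Gamma_\tau$ is a fixed point of the time-$\tau$ map, which is smooth and has compact derivative. Such a point has a strong stable manifold of finite codimension. This manifold is infinite-dimensional, so it is not contained in $\Gamma_\tau$. This proves the first assertion.

For the second, rescale $X$ so that $E^*$ does not depend on $\delta$. With $b=\beta_0e^{-\mu_0\tau}$, the characteristic function at $E^*$ is
$$s^2+bs(1-e^{-s\tau})+\delta\gamma_0y^*.$$
By [10], at $\Theta=1$ its only zeros with $\operatorname{Re}s\ge0$ are $\pm2\pi i/\tau$. They are simple, since the derivative there is $(2+b\tau)s$.

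Apply the centre manifold theorem and the associated stable foliation [2], with $\delta$ as a parameter. They provide a neighbourhood $O$ of $E^*$ and, for $\Theta$ near $1$:

- a locally invariant two-dimensional disc $W_\delta$, carrying a local flow and containing all entire solutions that stay in $O$;
- a continuous retraction of $O$ onto $W_\delta$, such that the solutions through a point and through its image are asymptotic whenever both stay in $O$.

The Lyapunov functional of [10] depends continuously on $\delta$. It gives a smaller neighbourhood $O'$, uniform for $\Theta$ near $1$, from which solutions stay in $O$.

As $\Theta\downarrow1$, the orbit $\Gamma_\tau$ shrinks to $E^*$. It then lies in $W_\delta\cap O'$, where it must surround the only equilibrium $E^*$. A solution starting in $W_\delta\cap O'$ outside $\Gamma_\tau$ cannot cross $\Gamma_\tau$, so it cannot converge to $E^*$. Hence it converges to $\Gamma_\tau$. The points of $O'$ that retract to such initial data form a nonempty open set attracted by $\Gamma_\tau$. ∎
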